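\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\title{\bf Analyze Gauss Once More: Bounds for Private Matrix Approximation via a Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a symmetric matrix $M$ and a target spectrum $\lambda$, one can approximate $M$ privately by adding Gaussian noise and pairing the resulting eigenvectors with $\lambda$. Mangoubi and Vishnoi used Dyson Brownian motion and It\^o calculus to bound the mean squared Frobenius error of this mechanism by a sum of squared ratios of eigenvalue gaps. We give a short proof of their theorem by linear algebra. A commutator identity bounds the error, deterministically, by a multiple of its first-order term, whose second moment is the desired sum. The only input from random matrix theory is the standard tail bound for the largest eigenvalue of a Gaussian matrix. The proof keeps the numerical constant in their gap assumption, and needs $M$ to have a gap only where $\lambda$ has one. The same identity gives a matching lower bound.
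\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Given a data matrix $A\in\mathbb{R}^{m\times d}$ with one row per person, much of what an analyst wants to know is contained in the leading eigenvectors of $M=A^\top A$. Publishing them exactly may expose individual rows, and differential privacy limits this exposure. Assume that rows have norm at most $1$, and call $M,M'$ \emph{neighbors} if their data matrices differ in one row. A randomized map $\mathcal{A}$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr(\mathcal{A}(M)\in B)\le e^{\eps}\,\Pr(\mathcal{A}(M')\in B)+\delta$ for all neighbors and all measurable sets $B$; see \cite{DR}.

\medskip\noindent{\bf The problem.}
Let $M$ be symmetric, with eigenvalues $\sigma_1\ge\cdots\ge\sigma_d$ and orthonormal eigenvectors $V=[v_1,\ldots,v_d]$. Fix $\lambda_1\ge\cdots\ge\lambda_d$ and put $\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_d)$. The matrix to be approximated is $H=V\Lambda V^\top$. The Gaussian mechanism forms $\hat M=M+E$, where
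\begin{equation}\label{eq_noise}
E=\frac{\sqrt{2\log(1.25/\delta)}}{\eps}\,(G+G^\top)=s\cdot\frac{G+G^\top}{\sqrt2},
\qquad s:=\frac{2\sqrt{\log(1.25/\delta)}}{\eps},
\end{equation}
and $G$ has i.i.d.\ $N(0,1)$ entries. Let $\hat\sigma_1\ge\cdots\ge\hat\sigma_d$ and $\hat V=[\hat v_1,\ldots,\hat v_d]$ be the eigenvalues and orthonormal eigenvectors of $\hat M$. The output is $\hat H=\hat V\Lambda\hat V^\top$, and we wish to bound $\Ex\|\hat H-H\|_F^2$.

\medskip\noindent{\bf Related work.}
Dwork, Talwar, Thakurta and Zhang \cite{DTTZ} analyzed this mechanism for subspace recovery and low-rank approximation, using trace inequalities and the Davis--Kahan theorem \cite{DK}. The bound for general $\lambda$, which is our subject, is Theorem~2.2 of Mangoubi and Vishnoi \cite{MV22}. Their later papers \cite{MV23,MV25} develop the same method for complex noise. There, low-rank approximation and subspace recovery need only one large gap, at the cost of factors $(\log d)^{O(\log\log d)}$. Tran, Vishnoi and Vu \cite{TVV} use contour integrals to bound the error of low-rank approximation in the spectral norm. They deduce a Frobenius bound for that problem, but not the sum-of-squares bound for general $\lambda$.

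The first-order term of $\hat H-H$ is classical \cite{Kato,Bhatia}, and expansions of a spectral projection around it appear in \cite{KL,JW22}. Closest to our approach is the work of Jirak and Wahl \cite{JW20}. They show by a contraction argument that, under a relative gap condition, the Frobenius error of one spectral projection is of the size predicted by its first-order term. Bounds for single projections do not settle the present problem, because adding them by the triangle inequality loses the sum of squares \cite[Appendix~C]{MV22}.

\smallskip\noindent\emph{The analysis in \cite{MV22}.}
That proof adds the noise gradually, as a matrix Brownian motion. It derives a stochastic differential equation for the output from Dyson's equations, controls the eigenvalue gaps along the whole path by a maximal inequality, introduces a second diffusion with truncated coefficients, and estimates its martingale and drift parts. We know of no proof of the theorem that avoids this machinery.

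\smallskip\noindent\emph{Can the sum of squares be obtained by comparing $M$ and $\hat M$ directly?}

\medskip\noindent{\bf Our contribution.}
We show that it can. In the eigenbasis of $M$, the first-order term of $\hat H-H$ is the matrix $X$ with entries $\frac{\lambda_i-\lambda_j}{\sigma_i-\sigma_j}E_{ij}$, so $\Ex\|X\|_F^2$ is already the desired sum. Our main lemma (Lemma~\ref{lem_main}) is a deterministic inequality which gives $\|\hat H-H\|_F\le 31\|X\|_F$ unless the noise is unusually large. A crude estimate (Lemma~\ref{lem_crude}) covers the remaining case.

The ingredients of the main lemma are old. Bounding eigenvector errors by a residual divided by a separation comes from Davis and Kahan \cite{DK}, and measuring the separation between diagonal blocks of the perturbed matrix comes from Stewart \cite{Stewart}. Solving a commutator equation to cancel the first order is familiar from the Schrieffer--Wolff transformation \cite{SW}. The sign flip in \eqref{eq_invert} is a standard device for quasidefinite matrices; see \cite{Vanderbei}. Our contribution is to apply them to the vectors $(H-\hat H)\hat v_i$, which treats all the eigenspaces of $H$ at once.

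\section{Results}\label{sec_results}

Call $r\in\{1,\ldots,d-1\}$ a \emph{cut} if $\lambda_r>\lambda_{r+1}$.

\begin{assumption}[Gaps at the cuts]\label{ass_gaps}
Every cut $r$ satisfies $\sigma_r-\sigma_{r+1}\ge 4s\sqrt d=\frac{8\sqrt{\log(1.25/\delta)}}{\eps}\sqrt d$.
\end{assumption}

\begin{theorem}[\bf Main result]\label{thm_main}
Let $\eps>0$ and $0<\delta<1$. If $M$ and $\lambda$ satisfy Assumption~\ref{ass_gaps}, then
\[
\Ex\|\hat V\Lambda\hat V^\top-V\Lambda V^\top\|_F^2\le C s^2 S,
\qquad\text{where}\qquad
S:=\sum_{i<j:\ \lambda_i\ne\lambda_j}\frac{(\lambda_i-\lambda_j)^2}{(\sigma_i-\sigma_j)^2}
\]
and $C$ is an absolute constant. The mechanism that outputs $\hat M$ is $(\eps,\delta)$-differentially private whenever $\eps\le\max\{1,\,2\log(1.25/\delta)\}$.
\end{theorem}

\noindent
The proof gives $C=26000$, which we have not optimized. The bound is tight up to a constant for every $M$ and $\lambda$ satisfying the assumption (Appendix~\ref{app_tight}), and a version of it holds with high probability (Appendix~\ref{app_hp}). Both points were left open in \cite{MV22}.

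\paragraph{Application to the setting of \cite{MV22}:}
Theorem~2.2 of \cite{MV22} assumes that $\lambda_i=0$ for $i>k$, and that $\sigma_i-\sigma_{i+1}\ge4s\sqrt d+3\log^{1/2}(\lambda_1k)$ for all $i\le k$ (with $\sigma_{d+1}:=0$). Then every cut is at most $k$, so Assumption~\ref{ass_gaps} holds. Every term of $S$ has $i\le k$, and for such a term $0<\sigma_i-\max(\sigma_j,\sigma_{k+1})\le\sigma_i-\sigma_j$. Hence Theorem~\ref{thm_main} gives their bound,
\[
\Ex\|\hat V\Lambda\hat V^\top-V\Lambda V^\top\|_F^2\le 4C\,\frac{\log(1.25/\delta)}{\eps^2}\sum_{i=1}^k\sum_{j=i+1}^d\frac{(\lambda_i-\lambda_j)^2}{(\sigma_i-\max(\sigma_j,\sigma_{k+1}))^2}.
\]
Two conventions are implicit in their statement. Writing $O(\log(1/\delta))$ for $\log(1.25/\delta)$ presumes that $\delta$ is bounded away from $1$. Their privacy claim is quoted from the standard theorem on the Gaussian mechanism \cite[Theorem~A.1]{DR}, which presumes $\eps<1$. Appendix~\ref{app_range} shows that some restriction is needed in both places.

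\paragraph{Application to subspace recovery:}
For $\lambda=(1,\ldots,1,0,\ldots,0)$ with $k$ ones, the only cut is $k$. Theorem~\ref{thm_main} then needs no condition on the other gaps.

\begin{corollary}[\bf Subspace recovery]
Let $V_k$ and $\hat V_k$ consist of the first $k<d$ columns of $V$ and $\hat V$. If $\sigma_k-\sigma_{k+1}\ge4s\sqrt d$, then
\[
\Ex\|\hat V_k\hat V_k^\top-V_kV_k^\top\|_F^2\le Cs^2\sum_{i\le k<j}\frac1{(\sigma_i-\sigma_j)^2}.
\]
\end{corollary}

\section{Preliminaries}

{\bf Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $[A,B]=AB-BA$. The eigenvalues of a symmetric matrix $A$ are $\mu_{\max}(A)=\mu_1(A)\ge\mu_2(A)\ge\cdots\ge\mu_{\min}(A)$. Its principal submatrices on $\{1,\ldots,r\}$ and on $\{r+1,\ldots,d\}$ are $A_{\le r}$ and $A_{>r}$.

\paragraph{Eigenvalue bounds.}
We use two textbook facts.

\begin{lemma}[\bf Cauchy and Weyl; {\cite[Chapter~III]{Bhatia}}]\label{lem_minmax}
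For symmetric $d\times d$ matrices $A,B$, all $1\le r<d$ and all $i$,
\[
\mu_r(A)\ge\mu_{\min}(A_{\le r}),\qquad \mu_{r+1}(A)\le\mu_{\max}(A_{>r}),\qquad |\mu_i(A+B)-\mu_i(A)|\le\|B\|.
\]
\end{lemma}

\begin{lemma}[\bf Largest Gaussian eigenvalue; {\cite[Theorem~II.11]{DS}}]\label{lem_goe}
Let $W=(G+G^\top)/\sqrt2$, where $G$ is $n\times n$ with i.i.d.\ $N(0,1)$ entries. Then $\Pr(\mu_{\max}(W)>2\sqrt n+t)\le e^{-t^2/4}$ for all $t\ge0$. By symmetry, the same holds for $-\mu_{\min}(W)$.
\end{lemma}

\noindent
To confirm the normalization, note that $\Ex(v^\top Wv-w^\top Ww)^2=4(1-\langle v,w\rangle^2)\le4\|v-w\|^2$ for unit vectors $v,w$. The Sudakov--Fernique inequality thus gives $\Ex\,\mu_{\max}(W)\le2\sqrt n$. The tail follows from Gaussian concentration, since $\mu_{\max}(W)$ is a $\sqrt2$-Lipschitz function of $G$.

\section{Proof Overview of Theorem \ref{thm_main} -- Main Result}\label{sec_overview}

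\subsection{Outline of proof}

\begin{enumerate}
\item {\bf Step 1: Writing down the first-order term.} We diagonalize $M$ and define the matrix $X$.
\item {\bf Step 2: Bounding the error deterministically.} We bound the error by $\|X\|_F$ when the diagonal blocks of $\hat M$ are separated, and by a cruder quantity in general.
\item {\bf Step 3: Taking expectations.} One union bound shows that the blocks are separated except with probability exponentially small in $d$.
\end{enumerate}

\subsection{Step 1: Writing down the first-order term}

Conjugating by $V$ preserves the law of $E$ and the Frobenius norm. Dividing $M$ and $E$ by $s$ preserves the eigenvectors and the quantity $s^2S$. For the utility bound we may therefore assume that
\[
M=\mathrm{diag}(\sigma_1,\ldots,\sigma_d),\qquad H=\Lambda,\qquad s=1 .
\]
If $\lambda_i\ne\lambda_j$, then a cut separates $i$ from $j$, so $|\sigma_i-\sigma_j|\ge4\sqrt d$. Define
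\[
L_{ij}:=\begin{cases}\dfrac{\lambda_i-\lambda_j}{\sigma_i-\sigma_j}&\text{if }\lambda_i\ne\lambda_j,\\[2mm] 0&\text{otherwise,}\end{cases}
\qquad\qquad X_{ij}:=L_{ij}E_{ij}.
\]
Then $(\sigma_i-\sigma_j)X_{ij}=(\lambda_i-\lambda_j)E_{ij}$ for all $i,j$. Also, $L$ has zero diagonal, and the off-diagonal entries of $E$ are $N(0,1)$. Thus
\begin{equation}\label{eq_X}
[M,X]=[\Lambda,E]\qquad\text{and}\qquad \Ex\|X\|_F^2=\|L\|_F^2=2S.
\end{equation}
We measure the error in the orthonormal basis $\hat v_1,\ldots,\hat v_d$:
\begin{equation}\label{eq_c}
\|\hat H-H\|_F^2=\sum_{i=1}^d\|c_i\|^2,\qquad\text{where}\qquad c_i:=(H-\hat H)\hat v_i=(\Lambda-\lambda_iI)\hat v_i .
\end{equation}

\subsection{Step 2: Bounding the error deterministically}

The next two lemmas hold for any symmetric matrix $E$. Their proofs are in Section~\ref{sec_lemmas}.

\begin{lemma}[\bf First-order bound]\label{lem_main}
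Let $\beta>0$, and suppose that $\mu_{\min}(\hat M_{\le r})-\mu_{\max}(\hat M_{>r})\ge\beta$ for every cut $r$. Then
\[
\|\hat H-H\|_F\le\Big(1+\frac{2\|E\|}{\beta}\Big)\|X\|_F .
\]
\end{lemma}

\noindent
The point is that $c_i$ vanishes on every coordinate $j$ with $\lambda_j=\lambda_i$. On the other coordinates, $\hat M-\hat\sigma_iI$ is invertible with a good bound.

\begin{lemma}[\bf Crude bound]\label{lem_crude}
We always have $\|\hat H-H\|_F\le2\|E\|\,\|L\|_F$.
\end{lemma}

\subsection{Step 3: Taking expectations}

The obvious choice $\beta=4\sqrt d-2\|E\|$ is useless, since $\|E\|\approx2\sqrt d$. However, the blocks $E_{\le r}$ and $E_{>r}$ have norms about $2\sqrt r$ and $2\sqrt{d-r}$, whose sum is at most $2\sqrt{2d}<4\sqrt d$. So Lemma~\ref{lem_main} typically applies with $\beta$ of order $\sqrt d$. Lemma~\ref{lem_crude} loses a factor of order $d$ in the squared error, but it is needed only on an exponentially unlikely event. The details are in Section~\ref{sec_main}.

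\section{Proof of Lemmas}\label{sec_lemmas}

\begin{proof}[Proof of Lemma \ref{lem_main}]
Fix $i$, and write $u=\hat v_i$, $\gamma=\hat\sigma_i$ and $A=\hat M-\gamma I$, so that $Au=0$. Let $\{p+1,\ldots,r\}$ be the set of indices $j$ with $\lambda_j=\lambda_i$, and let $Q$ be the projection that sets these coordinates to zero. Then $Qc_i=c_i$ and $QM=MQ$. Put
\[
z:=c_i+QXu .
\]
We bound $\|z\|$ by $\|QAz\|$, and then compute $QAz$.

Write $z=z_++z_-$, with $z_+$ supported on $\{1,\ldots,p\}$ and $z_-$ on $\{r+1,\ldots,d\}$. Each of $p$ and $r$ is a cut, unless $p=0$ (and then $z_+=0$) or $r=d$ (and then $z_-=0$). By Lemma~\ref{lem_minmax} and the hypothesis,
\begin{align*}
\gamma&\le\hat\sigma_{p+1}\le\mu_{\max}(\hat M_{>p})\le\mu_{\min}(\hat M_{\le p})-\beta&&\text{if }p>0,\\
\gamma&\ge\hat\sigma_{r}\ge\mu_{\min}(\hat M_{\le r})\ge\mu_{\max}(\hat M_{>r})+\beta&&\text{if }r<d.
\end{align*}
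So $z_+^\top Az_+\ge\beta\|z_+\|^2$ and $z_-^\top Az_-\le-\beta\|z_-\|^2$. Since $A$ is symmetric,
\begin{equation}\label{eq_invert}
\beta\|z\|^2\le z_+^\top Az_+-z_-^\top Az_-=(z_+-z_-)^\top QAz\le\|z\|\,\|QAz\| .
\end{equation}

Next, use $Au=0$, the identity \eqref{eq_X}, and $(M-\gamma I)u=-Eu$:
\[
Ac_i=[A,\Lambda]u=[E,\Lambda]u=[X,M]u=-XEu-(M-\gamma I)Xu .
\]
Multiply by $Q$ and add $QAQXu=Q(M-\gamma I)Xu+QEQXu$. The terms containing $M$ cancel, leaving
\[
QAz=QEQXu-QXEu .
\]
Together with \eqref{eq_invert}, this gives
\[
\|c_i\|\le\|X\hat v_i\|+\|z\|\le\Big(1+\frac{\|E\|}{\beta}\Big)\|X\hat v_i\|+\frac1\beta\,\|XE\hat v_i\| .
\]
Now take the $\ell_2$ norm over $i$. By \eqref{eq_c} and the triangle inequality,
\[
\|\hat H-H\|_F\le\Big(1+\frac{\|E\|}{\beta}\Big)\|X\|_F+\frac1\beta\,\|XE\|_F\le\Big(1+\frac{2\|E\|}{\beta}\Big)\|X\|_F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_crude}]
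The vector $w_i:=(M-\sigma_iI)\hat v_i=(\hat\sigma_i-\sigma_i)\hat v_i-E\hat v_i$ has norm at most $2\|E\|$, by Lemma~\ref{lem_minmax}. The $j$th entry of $c_i$ is $L_{ij}$ times the $j$th entry of $w_i$, so its absolute value is at most $2\|E\|\,|L_{ij}|$. Sum the squares over $i,j$ and use \eqref{eq_c}.
\end{proof}

\section{Proof of Theorem \ref{thm_main} -- Main Result}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
{\bf Utility.} We keep the normalization of Section~\ref{sec_overview}. Let
\[
\xi:=\max_{1\le n\le d}\Big(\max\big\{-\mu_{\min}(E_{\le n}),\ \mu_{\max}(E_{>d-n})\big\}-2\sqrt n\Big).
\]
Taking $n=d$ shows that $\|E\|\le2\sqrt d+\xi$. Lemma~\ref{lem_goe} and a union bound give
\begin{equation}\label{eq_tail}
\Pr(\xi>t)\le2d\,e^{-t^2/4}\qquad\text{for all }t\ge0 .
\end{equation}
If $\xi\le\sqrt d/2$, then $\|E\|\le\frac52\sqrt d$, and every cut $r$ satisfies
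\[
\mu_{\min}(\hat M_{\le r})-\mu_{\max}(\hat M_{>r})\ge\sigma_r-\sigma_{r+1}-2\sqrt r-2\sqrt{d-r}-2\xi\ge(3-2\sqrt2)\sqrt d\ge\frac{\sqrt d}{6}.
\]
If $\xi>\sqrt d/2$, then $\|E\|\le5\xi$. We apply Lemma~\ref{lem_main} in the first case and Lemma~\ref{lem_crude} in the second:
\begin{equation}\label{eq_cases}
\|\hat H-H\|_F\le\begin{cases}31\,\|X\|_F&\text{if }\xi\le\sqrt d/2,\\ 10\,\xi\,\|L\|_F&\text{if }\xi>\sqrt d/2.\end{cases}
\end{equation}
By \eqref{eq_tail}, with $a=\sqrt d/2$,
\[
\Ex\big[\xi^2\mathbf 1_{\xi>a}\big]=a^2\,\Pr(\xi>a)+\int_a^\infty2t\,\Pr(\xi>t)\,\mathrm dt\le\Big(\frac{d^2}{2}+8d\Big)e^{-d/16}\le\frac{512}{e^2}+\frac{128}{e}<120 .
\]
Squaring \eqref{eq_cases}, taking expectations and using \eqref{eq_X}, we conclude that
\[
\Ex\|\hat H-H\|_F^2\le(31^2+100\cdot120)\cdot2S\le26000\,S .
\]

\smallskip\noindent
{\bf Privacy.} This is the usual calculation \cite[Appendix~A]{DR}. Return to the scaling \eqref{eq_noise}, and put $\ell=\log(1.25/\delta)$. In a Frobenius-orthonormal basis of the symmetric matrices, $E$ has i.i.d.\ $N(0,2s^2)$ coordinates. Neighbors satisfy $\|M-M'\|_F=\|xx^\top-yy^\top\|_F\le\sqrt2$, where $\|x\|,\|y\|\le1$. So the log-likelihood ratio of their outputs has law $N(\rho^2/2,\rho^2)$ for some $\rho\le1/s$. It suffices to show that this ratio exceeds $\eps$ with probability at most $\delta$. For $Z\sim N(0,1)$, that probability is at most
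\[
\Pr\Big(Z>\eps s-\frac1{2s}\Big)=\Pr\Big(Z>2\sqrt\ell-\frac{\eps}{4\sqrt\ell}\Big).
\]
If $\eps\le2\ell$, this is at most $\frac12e^{-9\ell/8}\le\delta$. If $2\ell<\eps\le1$, then $\delta>3/4$ and $\eps<8\ell$, so it is at most $1/2<\delta$.
\end{proof}

\section{Conclusion and Future Work}

The sum of squares in the bound of \cite{MV22} is the second moment of the first-order term, and a deterministic inequality shows that this term controls the whole error. Since Lemmas~\ref{lem_main} and~\ref{lem_crude} involve no randomness, they are also available for other noise distributions. Our proof does use the gaps at the cuts. We do not know whether the upper bound in Theorem~\ref{thm_main} holds for every $M$ with distinct eigenvalues, however small its gaps.

\appendix

\section{Tightness of Theorem \ref{thm_main}}\label{app_tight}

The appendices are not needed for the proof of the main result.

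\begin{proposition}\label{prop_lower}
Under Assumption~\ref{ass_gaps}, $\Ex\|\hat H-H\|_F^2\ge s^2S/10$.
\end{proposition}

\begin{proof}
Normalize as in Section~\ref{sec_overview}, and let $D=\hat H-H$. Expanding $[M+E,\Lambda+D]=0$ and using \eqref{eq_X} gives $[M,D-X]=[D,E]$. Wherever $X_{ij}\ne0$ we have $|\sigma_i-\sigma_j|\ge4\sqrt d$, and hence $|X_{ij}|\le|D_{ij}|+|[D,E]_{ij}|/(4\sqrt d)$. Therefore, with $\eta=\max\{\|E\|-2\sqrt d,\,0\}$,
\[
\|X\|_F\le\Big(1+\frac{\|E\|}{2\sqrt d}\Big)\|D\|_F\le\Big(2+\frac\eta2\Big)\|D\|_F .
\]
Lemma~\ref{lem_goe} gives $\Pr(\eta>t)\le2e^{-t^2/4}$, so $\Ex\,\eta^2\le8$. By Cauchy--Schwarz, $(\Ex\|X\|_F)^2\le(2+\sqrt2)^2\,\Ex\|D\|_F^2$. By Jensen's inequality, $(\Ex\|X\|_F)^2\ge\sum_{i,j}(\Ex|X_{ij}|)^2=4S/\pi$. Finally, $4/(\pi(2+\sqrt2)^2)>1/10$.
\end{proof}

\section{High Probability Bounds}\label{app_hp}

\begin{proposition}
Under Assumption~\ref{ass_gaps}, for every $t\ge0$,
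\[
\Pr\Big(\|\hat H-H\|_F>31(1+t)\,s\sqrt{2S}\Big)\le25\,e^{-t^2/8}.
\]
\end{proposition}

\begin{proof}
Normalize as before. We may assume that $L\ne0$, since otherwise $\hat H=H$. By \eqref{eq_cases}, the event requires either $\|X\|_F>(1+t)\|L\|_F$ or $\xi>\max\{t,\sqrt d/2\}$. As a function of $G$, the norm $\|X\|_F$ has mean at most $\|L\|_F$ and Lipschitz constant at most $\sqrt2\max_{i,j}|L_{ij}|\le\|L\|_F$. By Gaussian concentration, the first alternative has probability at most $e^{-t^2/2}$. By \eqref{eq_tail}, the second has probability at most $2d\,e^{-d/32}e^{-t^2/8}\le24\,e^{-t^2/8}$.
\end{proof}

\section{Necessity of the Restrictions on $\eps$ and $\delta$}\label{app_range}

Noise of the size \eqref{eq_noise} is not $(\eps,\delta)$-differentially private for all $\eps$. Take $d=1$ and the neighbors $M=0$ and $M'=1$. Fix $\delta<1$ and let $\eps\to\infty$. Then $\Pr(M'+E>1/2)\to1$, while
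\[
e^\eps\,\Pr(M+E>1/2)\le\exp\Big(\eps-\frac{\eps^2}{64\log(1.25/\delta)}\Big)\to0 .
\]
Likewise, $\log(1.25/\delta)$ cannot be replaced by $O(\log(1/\delta))$ uniformly as $\delta\to1$. For $d=2$ and $k=1$, the sum in \cite{MV22} equals $S$, so such a bound would contradict Proposition~\ref{prop_lower}.

\end{document}
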